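\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{A short proof of the Dethloff--Zaidenberg theorem on hyperbolic
complements of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Dethloff and Zaidenberg showed that an irreducible plane curve of
positive genus with immersed dual has a C--hyperbolic, complete hyperbolic and
hyperbolically embedded complement, and they obtained a similar result for the
duals of generic rational curves of degree at least five. We derive all these
assertions from the Schwarz--Pick lemma, applied to one map from a finite
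covering of the complement to a product of hyperbolic Riemann surfaces. We also
give a short proof of their extension of the theorem to dual curves with cusps.

\section{Introduction}

Call a complex manifold {\it C--hyperbolic} if bounded holomorphic functions
separate the points of one of its unramified coverings. Call it {\it almost
C--hyperbolic} if, on some unramified covering, they separate each point from
all but finitely many others. A plane curve is {\it immersed} if all its local
branches are smooth. We give a new proof of the main theorem of Dethloff and
Zaidenberg [6].

\head{1.1. Theorem.} {\it Suppose that the dual $C^*$ of an irreducible curve
$C\subset\PP^2$ is an immersed curve. Write $n$ for its degree and $g$ for its
geometric genus.

\noindent a) For $g\ge1$, the complement $\PP^2\setminus C$ is C--hyperbolic.

\noindent b) For $g=0$ and $C^*$ a generic rational nodal curve of degree
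$n\ge5$, the complement is almost C--hyperbolic.

\noindent c) In either case the complement is complete hyperbolic in the sense
of Kobayashi, and it is hyperbolically embedded into $\PP^2$.}

\bigskip

The first example is the nine--cuspidal sextic dual to a smooth cubic $E$. A
point of its complement is a triple of distinct points of $E$ with sum zero.
Writing the triple as $(2w_1-w_2,\,2w_2-w_1,\,-w_1-w_2)$ places a finite
covering of the complement inside $(E\setminus\{0\})^2$. We shall see that
both (a) and (c) can be read off from this inclusion.

The idea of regarding a point of $\PP^2$ as a divisor on the normalization of
$C^*$ goes back to Zariski [14]. Hyperbolicity results for $g\ge2$ were obtained
by Green [9], Carlson and Green [3], and Grauert and Peternell [8]. Dethloff and
Zaidenberg reached $g=1$ by taking differences of the points of the divisor,
and $g=0$ by taking their cross--ratios. Related later work treats the
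fundamental group of the complement (Dethloff, Orevkov and Zaidenberg [5]) and
its arithmetic hyperbolicity (Chen, Garcia-Fritz, Mathur and Pasten [4]). The
proof in [6] is the only earlier proof of Theorem 1.1 that we know.

That proof has two substantial external inputs. Part (b) uses the description
of the orbit closures of binary forms by Aluffi and Faber [1]. Part (c) uses
Zaidenberg's criterion [13] for hyperbolic embedding of the complement of an
arbitrarily singular curve; its hypothesis is checked by counting the cusps of
$C$ with the class formula.

We keep the differences and cross--ratios of [6], and our proof of (a) is a
variant of the one given there. The new point is that these same functions
already give (c). If we use {\it all} the cross--ratios, rather than $n-3$
independent ones, then their limiting values determine a limit point in $\PP^2$
up to finitely many choices, even when that point lies on $C$. A path of small
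Kobayashi length hardly changes these values, so its ends must be close in
$\PP^2$. Thus Theorem 1.1 needs neither Zaidenberg's criterion, nor entire
curves, nor any information on the singularities of $C$. The orbit closures are
replaced by a limit of $2\times2$ matrices. What we use without proof is
classical: biduality, Abel's theorem on an elliptic curve, and the Poincar\'e
metric of a Riemann surface.

Section 2 contains the notation and four lemmas. In section 3 we prove Theorem
1.1, in a form which allows $C^*$ to have cusps. Section 4 is not needed for
Theorem 1.1. It proves the remaining cases of the more general Theorem 3.1 of
[6], one of which occupies sections 4 and 5 of that paper.

\section{Preliminaries}

\noindent{\bf a) Line sections of the dual curve}

\bigskip

\noindent Let $C\subset\PP^2$ be an irreducible curve other than a line, let
$\nu:R\to C^*$ be the normalization of its dual, and put $n=\deg C^*$. A point
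$x\in\PP^2$ is a line $l_x$ of the dual plane, and defines a divisor
$D_x=\nu^*l_x$ of degree $n$ on $R$. This divisor has a multiple point exactly
when $l_x$ is tangent to a branch of $C^*$ or passes through the centre of a
{\it cusp}, that is, of a singular branch. By biduality, the first alternative
means that $x\in C$. Let $L_C$ be the union of the lines dual to the centres of
the cusps of $C^*$, and set
$$B=C\cup L_C,\qquad X=\PP^2\setminus B .$$
Then $D_x$ is reduced iff $x\in X$. If $C^*$ is immersed, then $B=C$.

Since $C^*$ is not a line, $x\mapsto D_x$ is injective. It is therefore a
homeomorphism of $\PP^2$ onto a compact subset of the $n$-th symmetric power of
$R$. Hence
$$P=\{p\in R^n:\ (p_1)+\dots+(p_n)=D_x\ \text{ for some }x\in\PP^2\}$$
is compact, and the map $\pi:P\to\PP^2$, $p\mapsto x$, is continuous. Put
$Y=\pi^{-1}(X)$; this is the set of points of $P$ with pairwise distinct
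coordinates. By the implicit function theorem, $\pi:Y\to X$ is an unramified
covering of degree $n!$ on which the coordinates $p_i$ are holomorphic. We
allow coverings to be disconnected.

If $g=0$, then $R=\PP^1$ and $\nu$ is given by three binary forms of degree
$n$. Let $V$ be their span. The $D_x$ are the zero divisors of the nonzero
forms in $V$. So we may identify $\PP^2$ with the plane $\PP(V)$ in the
projective space $\PP^n$ of all binary forms of degree $n$. Then $P$ is the
preimage of this plane under the morphism $(\PP^1)^n\to\PP^n$ taking roots to
coefficients; in particular, $P$ is algebraic. The only genericity assumption
we need is
\begin{equation}
\text{every $D_x$ contains at least three distinct points.}\tag{$*$}
\end{equation}

\head{2.1. Lemma.} {\it A generic rational nodal curve $C^*$ of degree $n\ge5$
satisfies $(*)$.}

\step{Proof.} The forms with at most two distinct roots make up a closed
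surface in $\PP^n$, a finite union of images of $\PP^1\times\PP^1$. Since
$2+2<n$, the triples of forms spanning a plane disjoint from this surface are a
nonempty Zariski open subset of the vector space of all triples. The triples
which parametrize nodal curves of degree $n$ also form such a subset, and the
lemma follows. \qed

\head{b) Degenerating M\"obius transformations}

\bigskip

\noindent Let $G={\rm SL}(2,\CC)$ act diagonally on $(\PP^1)^n$. The next lemma
takes the place of the results of [1]. Its proof is the familiar convergence
property of M\"obius transformations (cf. Gehring and Martin [7]).

\head{2.2. Lemma.} {\it Let $g=0$, and suppose that an orbit $Gp$ meets $P$ in
an infinite set. Then there are $a,b,b'\in\PP^1$ and $q\in P$ such that $q_i=b$
whenever $p_i\ne a$, and $q_i=b'$ whenever $p_i=a$. In particular, under $(*)$
every orbit meets $P$ in a finite set.}

\step{Proof.} The set $\{M\in G: Mp\in P\}$ is an infinite algebraic subset of
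$\CC^4$, so it contains a sequence with $\|M_k\|\to\infty$. Passing to a
subsequence, assume that $M_k/\|M_k\|$ converges. The limit has norm one and
determinant zero, hence rank one. Let $a,b\in\PP^1$ be its kernel and its
image. Then $M_kt\to b$ for every $t\neq a$ in $\PP^1$. We may also assume that
$M_ka$ converges to a point $b'$. Take $q=\lim M_kp$. \qed

\head{c) A criterion of hyperbolicity}

\bigskip

\noindent In this subsection $X$ is the complement of any curve
$B\subset\PP^2$. Let $U$ be the unit disc, $\rho$ its Poincar\'e distance, and
$\dist$ the Fubini--Study distance on $\PP^2$. A {\it chain} from $x$ to $x'$
consists of holomorphic maps $f_1,\dots,f_m:U\to X$ and points $a_j\in U$ with
$$f_1(0)=x,\qquad f_j(a_j)=f_{j+1}(0)\ \ (j<m),\qquad f_m(a_m)=x'.$$
Its length is $\sum\rho(0,a_j)$, and the Kobayashi pseudodistance $d_X(x,x')$
is the infimum of these lengths. One calls $X$ {\it hyperbolically embedded}
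into $\PP^2$ if, for sequences in $X$ with limits $x_k\to x$ and $x'_k\to x'$
in $\PP^2$, the relation $d_X(x_k,x'_k)\to0$ forces $x=x'$. In this case $d_X$
is a distance. {\it Complete hyperbolic} means that $d_X$ is a complete
distance.

Let $S$ be a Riemann surface covered by $U$ and obtained from a compact Riemann
surface $\bar S$ by deleting a finite, possibly empty, set. Near a puncture its
Poincar\'e metric is comparable to $|dz|/(|z|\log(1/|z|))$. Hence it dominates
a smooth metric on $\bar S$. The following criterion is a version, up to the
boundary, of the classical principle that hyperbolicity pulls back under finite
maps (see Kobayashi [12], Ch.~3).

\head{2.3. Lemma.} {\it Let $\pi:Y\to X$ be a finite unramified covering and
$\varphi:Y\to S^N$ a holomorphic map. Assume that for every $c\in\bar S^N$ the
cluster set
$$A(c)=\{x\in\PP^2:\ \pi(y_k)\to x\text{ and }\varphi(y_k)\to c
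\text{ for some sequence }y_k\in Y\}$$
is finite. Then $X$ is almost C--hyperbolic and hyperbolically embedded into
$\PP^2$. If $\varphi$ is injective, then $X$ is C--hyperbolic.}

\step{Proof.} The fibres of $\varphi$ are finite, because
$\varphi^{-1}(c)\subset\pi^{-1}(A(c))$. Let $\tau:U^N\to S^N$ be the universal
covering. Then
$$Z=\{(y,u)\in Y\times U^N:\ \varphi(y)=\tau(u)\}$$
is an unramified covering of $X$, and so is each of its components. The
bounded holomorphic map $(y,u)\mapsto u$ has finite fibres on $Z$, and it is
injective if $\varphi$ is. This proves both assertions on C--hyperbolicity.

Now suppose that $x_k\to x$ and $x'_k\to x'\ne x$, and that $x_k$ is joined to
$x'_k$ by a chain of length $\varepsilon_k\to0$. Lift the discs of this chain
to $Y$, one after another. The images of the segments $[0,a_j]$ form a path
$\gamma_k$ in $Y$ whose projection joins $x_k$ to $x'_k$. By the Schwarz--Pick
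lemma, each coordinate of $\varphi\circ\gamma_k$ has Poincar\'e length at most
$\varepsilon_k$. So the diameter of $\varphi(\gamma_k)$ in $\bar S^N$ tends to
zero, and along a subsequence these paths shrink to a single point
$c\in\bar S^N$.

Let $0<r<\dist(x,x')$. For large $k$ the path $\pi(\gamma_k)$ meets the sphere
of radius $r$ about $x$. Any limit point of these intersection points lies both
on the sphere and in $A(c)$. As $r$ is arbitrary, $A(c)$ is infinite, a
contradiction. \qed

\bigskip

The last lemma is standard (see [12], Ch.~3); we recall the proof.

\head{2.4. Lemma.} {\it If $X$ is hyperbolically embedded into $\PP^2$, then it
is complete hyperbolic.}

\step{Proof.} Otherwise some $d_X$--Cauchy sequence $x_k$ tends to a point
$x\in B$. Take a neighbourhood $W$ of $x$ and a holomorphic function $h:W\to U$
with zero set $B\cap W$. By hypothesis there is $\delta>0$ such that the
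$d_X$--ball of radius $3\delta$ about $x_k$ lies in $W$ for all large $k$. In a
chain of length less than $\delta$ starting at such an $x_k$, every disc
therefore maps $U'=\{\zeta:\rho(0,\zeta)<2\delta\}$ into $W\setminus B$.
Measuring the chain in the Poincar\'e metric of $U'$ multiplies its length by
at most a constant depending on $\delta$. Composing with $h$ and applying the
Schwarz--Pick lemma, we see that $h(x_k)$ is a Cauchy sequence for the complete
Poincar\'e metric of $U\setminus\{0\}$. But $h(x_k)\to0$. \qed

\section{Proof of Theorem 1.1 in a more general form}

We return to the notation of section 2.a. By Lemma 2.1, Theorem 1.1 is
contained in the case $L_C=\emptyset$ of the next statement.

\head{3.1. Theorem.} {\it Assume that $g\ge1$, or that $g=0$ and $(*)$ holds.
Then $X=\PP^2\setminus(C\cup L_C)$ is almost C--hyperbolic, complete hyperbolic
and hyperbolically embedded into $\PP^2$. For $g\ge1$ it is C--hyperbolic.}

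\step{Proof.} By Lemmas 2.3 and 2.4 it suffices to find a map $\varphi$ with
finite cluster sets, injective when $g\ge1$.

\step{The case $g\ge2$.} Take $S=R$, and let $\varphi$ be the inclusion
$Y\subset R^n$. Since $\pi$ is continuous on the compact set $P\supset Y$, each
$A(c)$ has at most one point.

\step{The case $g=1$.} By Abel's theorem the sum of the points of $D_x$ in the
group $R$ does not depend on $x$. Choose the origin so that this sum is zero.
Then $P$ lies in the torus $H=\{p\in R^n:\sum p_i=0\}\cong R^{n-1}$. Define a
homomorphism $\theta:R^{n-1}\to H$ by
$$\theta(w)=(nw_1-s,\ \dots,\ nw_{n-1}-s,\ -s),\qquad s=w_1+\dots+w_{n-1}.$$
If $p=\theta(w)$, then $p_i-p_n=nw_i$. This shows that $\theta$ has finite
kernel, so that it is a finite unramified covering. It also shows that
$\theta^{-1}(Y)\subset S^{n-1}$, where $S=R\setminus\{0\}$. Use the covering
$\pi\circ\theta:\theta^{-1}(Y)\to X$, and let $\varphi$ be this inclusion.
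Since $\pi\circ\theta$ is continuous on the compact set $\theta^{-1}(P)$, each
$A(c)$ again has at most one point.

\step{The case $g=0$.} Let $I=(i,j,l)$ be a triple of distinct indices. If
$p\in(\PP^1)^n$ has distinct coordinates $p_i,p_j,p_l$, move them to
$0,1,\infty$ by a M\"obius transformation, and let
$\varphi_I(p)\in(\PP^1)^{n-3}$ list the images of the other coordinates. The
map $\varphi_I$ is holomorphic on the open set where it is defined, and each of
its fibres is one $G$--orbit. On $Y$ every $\varphi_I$ is defined and has
coordinates in $S=\PP^1\setminus\{0,1,\infty\}$. Put $\varphi=(\varphi_I)_I$,
where $I$ runs over all triples.

Let $c=(c_I)_I$ and $x\in A(c)$. A subsequence of the corresponding $y_k$
converges to some $p\in P$, and $\pi(p)=x$. By $(*)$, at least one $\varphi_I$
is defined at $p$, and then $\varphi_I(p)=c_I$ by continuity. Thus
$$A(c)\subset\bigcup_I\pi\bigl(P\cap\varphi_I^{-1}(c_I)\bigr),$$
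and the right-hand side is finite by Lemma 2.2. \qed

\section{Further rational curves}

Theorem 3.1 of [6] also covers some rational curves for which $(*)$ fails. We
prove this part of it here; the part on $g\ge1$ follows from Theorem 3.1 above
and the necessity argument below, which works for any curve $B$. Write $\reg B$
for the smooth locus of $B$. It is called {\it hyperbolic} if it admits no
nonconstant holomorphic map from $\CC$.

\head{4.1. Theorem.} {\it Let $g=0$, and assume one of the following:

\noindent $b'$) every local branch of $C^*$ meets its tangent line with
multiplicity at most $n-2$;

\noindent $b''$) $C^*$ has a cusp, and no projective transformation takes it to
a curve $(t^e:h(t):t^n)$ with $e\in\{0,1\}$ and $h$ a polynomial of degree at
most $n-2$.

\noindent Then $X=\PP^2\setminus B$ is almost C--hyperbolic. It is complete
hyperbolic and hyperbolically embedded into $\PP^2$ exactly when $\reg B$ is
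hyperbolic.}

\bigskip

For the first assertion it suffices to find a holomorphic map
$\varphi:Y\to(\CC\setminus\{0,1\})^N$ with finite fibres, by the first
paragraph of the proof of Lemma 2.3.

\head{The map $\varphi$ under ($b'$)}

\medskip

\noindent Take the map of section 3. Each fibre lies in an orbit $Gp$, where
the $p_i$ are distinct. If it were infinite, Lemma 2.2 would give a divisor
$D_x$ with a point of multiplicity at least $n-1$, contrary to ($b'$). \qed

\head{The map $\varphi$ under ($b''$)}

\medskip

\noindent The reduction to dilations is an idea of [6]; we carry it out
directly on polynomials. Put the cusp at $t=\infty$ and regard $V$ as a space
of polynomials in $t$ of degree at most $n$. No $D_x$ contains $\infty$ with
multiplicity one, so no member of $V$ has degree $n-1$. Hence all monic members
of degree $n$ have the same coefficient of $t^{n-1}$. After a translation of
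$t$, this monomial occurs in no member of $V$. Every $p\in Y$ then lies in
$\CC^n$ and satisfies $\sum p_i=0$. Put
$$\varphi(p)=\Bigl(\frac{p_i-p_1}{p_2-p_1}\Bigr)_{3\le i\le n}.$$
Two points of a fibre differ by an affine transformation of $\CC$. It fixes
their common barycentre $0$, so it is a dilation.

Suppose that the fibre through $p$ is infinite, and let
$f=\prod(t-p_i)=\sum a_jt^j$. Then $f(\lambda t)=\sum\lambda^ja_jt^j$ belongs
to $V$ for infinitely many $\lambda$. By the Vandermonde determinant, every
term $a_jt^j$ belongs to $V$. Now $a_n=1$, and $a_0$, $a_1$ are not both zero
because $f$ has simple roots. So $V$ has a basis $t^e,h,t^n$ with
$e\in\{0,1\}$ and $\deg h\le n-2$, contrary to ($b''$). \qed

\head{Proof of the last assertion}

\medskip

\noindent This assertion is a case of Zaidenberg's criterion [13]. In our
situation it can be proved directly, by applying Green's combination of Brody's
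lemma and Hurwitz's theorem [10] to the points of $D_x$. Let $\Delta$ be the
divisor cut out on $\PP^2=\PP(V)$ by the discriminant of binary forms. Its
support is $B$.

\step{Claim. The divisor $D_x$ has exactly $n-\mult_x\Delta$ distinct points.}

\medskip

\noindent Choose $t$ so that $\infty\notin D_x$. Let $f\in V$ define $D_x$, and
let $h\in V$ be generic, so that $f$ and $h$ have no common root. Near a root of
$f$ of multiplicity $m$, the function $-f/h$ is the $m$-th power of a local
coordinate. For small $s\ne0$ this root therefore splits into $m$ roots of
$f+sh$, with mutual distances of order $|s|^{1/m}$. They contribute a factor of
order $|s|^{m-1}$ to the product of the squared differences of the roots. So
$\mult_x\Delta=\sum(m-1)$, which proves the claim.

\step{Sufficiency.} Suppose that $X$ is not hyperbolically embedded. Then the
Fubini--Study norms of the derivatives at $0$ of holomorphic maps $U\to X$ are
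unbounded, for otherwise $d_X$ would dominate a multiple of $\dist$. The same
holds for their lifts $U\to Y\subset(\PP^1)^n$, since $\pi$ is the restriction
of a morphism $(\PP^1)^n\to\PP^n$. Brody's lemma [2] says that such a family of
discs in a compact Hermitian manifold contains a sequence which, after
reparametrization by discs exhausting $\CC$, converges locally uniformly to a
nonconstant holomorphic map of $\CC$. We obtain a nonconstant map $q:\CC\to P$.
By Hurwitz's theorem, any two coordinates of $q$ agree everywhere or nowhere.
By the claim, $\mult\Delta$ is constant along the nonconstant curve
$\psi=\pi\circ q$.

If this constant were zero, $q$ would map into $Y$. Then $\varphi\circ q$ would
be constant by Picard's theorem, although $\varphi$ has finite fibres. So
$\psi$ maps into a component $B_1$ of $B$. On $B_1\cap\reg B$ the multiplicity
of $\Delta$ is the coefficient of $B_1$ in $\Delta$, and at the finitely many
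other points of $B_1$ it is larger. Hence $\psi(\CC)\subset\reg B$, and
$\reg B$ is not hyperbolic. Together with Lemma 2.4 this proves sufficiency.

\step{Necessity.} Let $\psi:\CC\to\reg B$ be holomorphic, with
$\psi(0)\neq\psi(1)$. Lift it to $F:\CC\to\CC^3\setminus\{0\}$, and let $Q$ be
a reduced equation of $B$. The entire functions $(\partial_iQ)(F)$ have no
common zero. Finitely many entire functions without a common zero generate the
unit ideal (Helmer [11]), so $\sum T_i\,(\partial_iQ)(F)=1$ for some entire
$T:\CC\to\CC^3$. Then $Q(F+\varepsilon T)=\varepsilon+O(\varepsilon^2)$
uniformly on compact sets. If $\varepsilon_k\ne0$ tends to zero fast enough,
then $F+\varepsilon_kT$ defines a map $\psi_k:\{|\zeta|<k\}\to X$, and
$\psi_k\to\psi$. Since $d_X(\psi_k(0),\psi_k(1))\le\rho(0,1/k)\to0$, the domain
$X$ is not hyperbolically embedded. \qed

\step{Remark.} In [6], the genericity in Theorem 1.1 serves to ensure ($b'$).
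Theorem 1.1 holds for every immersed rational $C^*$ satisfying ($b'$). Indeed,
let $m$ denote the multiplicity with which a branch of $C^*$ meets its tangent.
Pl\"ucker's count of flexes gives $\sum(m-2)=3(n-2)$, and each term is at most
$n-4$. So $C^*$ has more than three flexes. Their dual branches are cusps of
$C$, hence $\reg C$ is hyperbolic and Theorem 4.1 applies.

\bigskip

\begin{center}{\LARGE References}\end{center}

{\footnotesize

\noindent [1] P. Aluffi, C. Faber. {\sl Linear orbits of $d$--tuples of points
in $\PP^1$}, J. reine angew. Math. 445 (1993), 205--220

\noindent [2] R. Brody. {\sl Compact manifolds and hyperbolicity}, Trans. Amer.
Math. Soc. 235 (1978), 213--219

\noindent [3] J. A. Carlson, M. Green. {\sl Holomorphic curves in the plane},
Duke Math. J. 43 (1976), 1--9

\noindent [4] R. C. Chen, N. Garcia-Fritz, S. Mathur, H. Pasten. {\sl Towards
Lang--Vojta via degeneration}, arXiv:2602.06956

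\noindent [5] G. Dethloff, S. Orevkov, M. Zaidenberg. {\sl Plane curves with a
big fundamental group of the complement}, arXiv:alg-geom/9607006

\noindent [6] G. Dethloff, M. Zaidenberg. {\sl Plane curves with hyperbolic and
C--hyperbolic complements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996),
749--778; arXiv:alg-geom/9501007 (we follow the numbering of the arXiv version)

\noindent [7] F. W. Gehring, G. J. Martin. {\sl Discrete quasiconformal groups
I}, Proc. London Math. Soc. (3) 55 (1987), 331--358

\noindent [8] H. Grauert, U. Peternell. {\sl Hyperbolicity of the complement of
plane curves}, Manuscripta Math. 50 (1985), 429--441

\noindent [9] M. Green. {\sl The complement of the dual of a plane curve and
some new hyperbolic manifolds}, in: Value Distribution Theory, New York: Marcel
Dekker, 1974, 119--131

\noindent [10] M. Green. {\sl The hyperbolicity of the complement of $2n+1$
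hyperplanes in general position in $\PP_n$, and related results}, Proc. Amer.
Math. Soc. 66 (1977), 109--113

\noindent [11] O. Helmer. {\sl Divisibility properties of integral functions},
Duke Math. J. 6 (1940), 345--356

\noindent [12] S. Kobayashi. {\sl Hyperbolic complex spaces}, Grundlehren Math.
Wiss. 318, Berlin: Springer, 1998

\noindent [13] M. Zaidenberg. {\sl On hyperbolic embedding of complements of
divisors and the limiting behavior of the Kobayashi--Royden metric}, Math. USSR
Sbornik 55 (1986), 55--70

\noindent [14] O. Zariski. {\sl The topological discriminant group of a Riemann
surface of genus $p$}, Amer. J. Math. 59 (1937), 335--358

}

\end{document}
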